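# Generic Ionization by Almost Periodic Perturbations of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirr and Weinstein proved that a small, localized, time almost periodic perturbation satisfying a Fermi golden rule condition destroys a bound state and makes solutions decay locally. For Schrödinger operators in dimension $d\ge3$ we remove the smallness assumption and all spectral hypotheses. Let $V$ be any short-range potential and $\beta$ any nonzero short-range profile. For a generic almost periodic signal $g$, and for every $\varepsilon\neq0$, all localized states of $-\Delta+V+\varepsilon g(t)\beta(x)$ decay locally at the free rate $|t|^{-d/2}$. The same estimate holds on an open dense set of all bounded time-dependent short-range potentials. We also give an explicit almost periodic perturbation that ionizes every $V$ at every nonzero coupling, with dwell time $O(\varepsilon^{-2})$.

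## 1. Introduction

### 1.1 Overview

Consider
$$i\partial_t\phi=(H_0+\varepsilon W(t))\phi,\qquad H_0=-\Delta+V(x),\qquad x\in\mathbb R^d, \tag{1.1}$$
where $W$ is localized in space and almost periodic in time, with frequencies $\mu_j$. Extending [SW], Kirr and Weinstein [KW1] proved that in $d=3$ localized states decay locally like $|t|^{-3/2}$, provided that:

1. $\varepsilon$ is small;
2. $H_0$ has exactly one eigenvalue $\lambda_0$ and no zero energy resonance;
3. the numbers $\lambda_0+\mu_j$ stay away from zero;
4. the Fermi golden rule constant is positive.

The last condition is generic, so their theorem says that a small generic perturbation ionizes such an operator. We show that a generic perturbation of *any* size ionizes *any* short-range operator, with the same decay rate. For $W=g(t)\beta(x)$, only the scalar signal $g$ has to be generic.

### 1.2 Outline of the method

For large $\varepsilon$ there is no bound state amplitude to expand around. We study instead the *dwell time*, the longest time that a normalized state can spend near the origin during an interval of length $L$. The argument has four steps.

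1. If the dwell time is at most $cL^{1/2}/\log L$ at one large scale $L$, then full local decay holds.
2. No state that overlaps $\beta$ can radiate in a way that is insensitive to the signal. This replaces the golden rule.
3. Adding a small random signal therefore gives each state a bounded mean dwell time.
4. An operator concentration inequality gives one signal that works for all states, phases and couplings. It is then repeated periodically.

### 1.3 Contrast with earlier analyses

Small perturbations of operators with several bound states are treated in [KW2], and small potentials in [RS]. For large periodic potentials, [GJY, G] prove decay estimates away from Floquet bound states, under threshold assumptions. Generic absence of such states was suggested in [CCL, Remark 15]. Their absence is proved in [CLT] for a class of radial harmonic forcings. Soffer and Wu [SWu] obtain integrated local decay on the scattering subspace for large quasi-periodic potentials in $d\ge5$.

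The closest results without smallness concern random potentials. Pillet [P] proved asymptotic completeness for Markovian potentials. Beceanu and Soffer [BS] proved decay and Strichartz estimates in expectation for each initial state. Proposition 5.1 is an analogue of their mean estimate that allows an arbitrary deterministic time dependence in the background. Our theorems concern deterministic potentials and hold in operator norm. To our knowledge, generic ionization by large almost periodic potentials was not known.

Several tools are borrowed. The localization in Section 3 is of the kind used in noncommutative Wiener lemmas [J]. Short strong pulses, and random signals of the form used in [N], come from bilinear control theory. Lemma 6.1 uses the Ahlswede–Winter method [AW]. The limit (7.4) is related to the high velocity limit of Enss and Weder [EW].

### 1.4 Outline

Section 2 states the results. Sections 3–6 carry out the four steps, and Section 7 treats the explicit perturbation. The appendix states the auxiliary results that we quote.

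**Notations and terminology.** Fix $d\ge3$, $r=d/2$, $\sigma>r$ and $w=\langle x\rangle^{-\sigma}$. Put $\mathcal H=L^2(\mathbb R^d)$, $X=L^2(\mathbb R;\mathcal H)$ and $X_0=L^2(0,1;\mathcal H)$. Inner products are conjugate linear in the first argument. Potentials and signals are real. $AP$ denotes almost periodic functions with the uniform norm.

## 2. General formulation and main results

Set $|||Q|||=\operatorname{ess\,sup}w^{-2}|Q|$. Let $\mathcal B$ be the space of measurable potentials $Q(t,x)$ of finite norm, and $\mathcal V$ the subspace of time-independent ones. Let $U_Q(t,s)$ be the unitary propagator of $-\Delta+Q(t)$. We call $Q$ **dispersive** if
$$\|wU_Q(t,s)w\|\le C\langle t-s\rangle^{-d/2}\qquad\text{for all }t,s\in\mathbb R. \tag{2.1}$$
No projection appears in (2.1). The **dwell time** is
$$D_Q(L)=\sup_{s\in\mathbb R,\ \|\phi\|=1}\int_s^{s+L}\|wU_Q(t,s)\phi\|^2\,dt .$$

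Our only hypotheses are the following.

**(H1)** $V\in\mathcal V$.

**(H2)** $\beta\in\mathcal V$, and $\Omega=\{\beta\ne0\}$ has positive measure.

**Theorem 2.1.** *Assume (H1) and (H2), and let $\mathcal S$ be $AP(\mathbb R)$ or $L^\infty(\mathbb R)$. For each compact $\mathcal E\subset\mathbb R\setminus\{0\}$, the set*
$$\{g\in\mathcal S:\ V+\varepsilon g(t)\beta\text{ is dispersive for all }\varepsilon\in\mathcal E\}$$
*is open and dense in $\mathcal S$. Consequently, for a dense $G_\delta$ set of $g$, the potential is dispersive for every $\varepsilon\ne0$.*

**Theorem 2.2.** *The dispersive potentials form an open dense subset of $\mathcal B$, and also of $AP(\mathbb R;\mathcal V)$.*

For the explicit result, fix $\alpha>0$, put $\vartheta_j=(\cos j,\sin j,0,\dots,0)$, and define
$$W_*(t,x)=\beta(x)\sum_{j\ge1}4^{-\alpha j}\cos(4^jt)\cos(2^j\vartheta_j\cdot x).$$

**Theorem 2.3.** *Assume (H1) and (H2). Let $W_0$ be a trigonometric polynomial in $t$ whose coefficients lie in $\mathcal V$ and vanish outside $\Omega$. Then $Q=V+\varepsilon(W_0+W_*)$ is dispersive for every $\varepsilon\neq0$. For $0<|\varepsilon|\le1$ we have $D_Q(\infty)\le C\varepsilon^{-2}$, with $C$ independent of $\varepsilon$.*

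**Remark 2.1.** By the $TT^*$ argument, (2.1) implies $w\phi\in X$ for every $L^2$ solution. Then $Q\phi\in L^2_tL^{2d/(d+2)}_x$. By [KT], every solution satisfies the global Strichartz estimates, including the endpoint, and scatters to a free wave.

**Remark 2.2.** The Schrödinger example in [KW1] uses series $\sum\cos(\mu_jt)\beta_j$ with $\sum\|\langle x\rangle^{2s}\beta_j\|_\infty<\infty$, where $s>7/2$. Take $3/2<\sigma\le2$ and $\beta=\langle x\rangle^{-2s}$. The perturbations $W_0+\delta W_*$, $\delta\neq0$, are dense in that class. Since dispersivity is an open condition, decay for all $\varepsilon\ne0$ is generic in the norm of [KW1] too.

**Remark 2.3.** The order $\varepsilon^{-2}$ is optimal. Suppose that $H_0$ has finitely many bound states, at least one, and that $\|we^{-itH_0}P_cw\|$ is integrable. If $\phi(0)$ is a normalized bound state, Duhamel's formula gives $\|P_c\phi(T)\|\le C|\varepsilon|D_Q(\infty)^{1/2}$. The left side tends to $1$ as $T\to\infty$.

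**Remark 2.4.** Some signals must be excluded, for example $g=0$ when $H_0$ has a bound state. Theorem 2.1 does not decide the case of a prescribed signal such as $\cos\mu t$. We do not treat the abstract operators of [KW1] or their exponential law at intermediate times.

## 3. Local decay from a finite time estimate

Write $q=w^{-2}Q$, $v=w^{-2}V$, $b=w^{-2}\beta$ and $k(t)=we^{it\Delta}w$. Since $w\in L^2\cap L^\infty$, we have $\|k(t)\|\le C\langle t\rangle^{-r}$. The explicit kernel shows that $k(t)$ is Hilbert–Schmidt and continuous for $t\ne0$. Hence $k$ is an $L^1$ limit of step functions with finite rank values. It follows that
$$(KF)(t)=i\int_{-\infty}^tk(t-s)F(s)\,ds$$
is bounded on $X$, and compact when restricted to bounded time intervals.

With $\hat F(E)=(2\pi)^{-1/2}\int e^{iEt}F(t)\,dt$, the operator $K$ is multiplication by
$$\hat k(E)=w(-\Delta-E-i0)^{-1}w .$$
This symbol is compact, is norm continuous in $E$, and tends to zero as $|E|\to\infty$.

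Let $\phi$ be a solution of norm one. Put $u=1_{[t_0,t_1]}w\phi$ and $F=qu$. Duhamel's formula gives, on the whole time axis,
$$u=f-KF,\qquad f=1_{t\ge t_0}we^{i(t-t_0)\Delta}\phi(t_0)-1_{t\ge t_1}we^{i(t-t_1)\Delta}\phi(t_1). \tag{3.1}$$
By Remark 2.1 for $Q=0$, $\|f\|_X$ is bounded by a constant depending only on $d$ and $\sigma$.

**Proposition 3.1.** *For each $M\ge1$ there are $c_0>0$ and $L_0\ge2$ with the following property. If $|||Q|||\le M$ and $D_Q(L)\le c_0L^{1/2}/\log L$ for some $L\ge L_0$, then $Q$ is dispersive. Moreover, the dispersive potentials are open in $\mathcal B$.*

*Proof.* Let $K_Q$ have kernel $i1_{t>s}wU_Q(t,s)w$. Let $\nu(\tau)$ be the supremum of $\|1_IK_Q1_I\|$ over intervals $I$ of length $\tau$. Clearly $\nu(\tau)\le\tau$.

Bisect an interval of length $2\tau$ at $t_*$. The off-diagonal block has kernel $iwU_Q(t,t_*)U_Q(t_*,s)w$, so its norm is at most $D_Q(\tau)$. Thus $\nu(2\tau)\le\nu(\tau)+D_Q(\tau)$, and
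$$\nu(2L)\le1+D_Q(L)\lceil\log_2 2L\rceil .$$
Duhamel's formula gives $(1-K_Qq)(1+Kq)=1$. By causality, every $y\in X$ supported in an interval of length $2L$ therefore satisfies
$$\|y\|\le B\|(1+Kq)y\|,\qquad B=1+M\nu(2L). \tag{3.2}$$

Let $\|\psi\|=1$ and $u(t)=1_{t\ge0}wU_Q(t,0)w\psi$. Then $\|u(t)\|\le1$ and
$$(1+Kq)u=1_{t\ge0}k(t)\psi .$$
Take the partition of unity $\zeta_n(t)=(1-|t/L-n|)_+$, and put $a_n=\|\zeta_nu\|_X$. We claim that
$$\|[K,\zeta_n]q\zeta_mu\|\le CML^{-1/2}\langle n-m\rangle^{-r}a_m .$$
For $|n-m|\le2$, use $\int\|k(s)\|\min(1,|s|/L)\,ds\le CL^{-1/2}$. Otherwise the supports are a distance $(|n-m|-2)L$ apart, and the decay of $k$ gives the factor $CL^{1-r}\langle n-m\rangle^{-r}$.

Applying (3.2) to $\zeta_nu$ yields
$$a_n\le C_L\langle n\rangle^{-r}+CMBL^{-1/2}\sum_m\langle n-m\rangle^{-r}a_m .$$
Choose $c_0$ small and $L_0$ large. Since $r>1$, the last term is then an operator of norm at most $1/2$, both on $\ell^\infty$ and on $\ell^\infty$ with weight $\langle n\rangle^r$. The sequence $a_n$ is bounded, so iteration gives $a_n\le C\langle n\rangle^{-r}$. Substituting into the equation for $u$ gives $\|u(t)\|\le C\langle t\rangle^{-r}$.

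The argument is uniform in the initial time. The case $t<s$ of (2.1) follows by taking adjoints.

For openness, note that $D_Q$ is bounded when $Q$ is dispersive. Also $\|U_Q(t,s)-U_{Q'}(t,s)\|\le|t-s|\,|||Q-Q'|||$, so
$$|D_Q(L)^{1/2}-D_{Q'}(L)^{1/2}|\le L^{3/2}|||Q-Q'|||. \tag{3.3}$$
For one large $L$, the criterion thus holds in a neighborhood of $Q$. ∎

**Lemma 3.2.** *Suppose that $|||Q|||\le M$ and $Q=V$ outside $\Omega$. Then $u$ in (3.1) satisfies $\|u\|\le C(\|1_\Omega u\|+1)$, where $C=C(M,V,\Omega)$.*

*Proof.* We first show that, uniformly in $E\in\mathbb R$,
$$\|\psi\|\le C\big(\|1_\Omega\psi\|+\|(1+\hat k(E)v)\psi\|\big).$$
If this fails, the properties of $\hat k$ give a finite $E$ and a unit vector $\psi$ with $\psi=-\hat k(E)v\psi$ and $1_\Omega\psi=0$. Then $\psi/w\in H^2_{\rm loc}$ solves $(H_0-E)(\psi/w)=0$ and vanishes on $\Omega$. This contradicts (A1).

Now use Plancherel's theorem and the identity $(1+Kv)u=f-K(q-v)1_\Omega u$. ∎

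## 4. Coupling to the continuum without the Fermi golden rule

Sections 4–6 treat two cases together.

- **Case A.** The profile $\beta$ satisfies (H2), and $\mathcal Q_M$ consists of the potentials $V+g(t)\beta$ of norm at most $M$.
- **Case B.** The profile is $\beta=w^2$, and $\mathcal Q_M$ is the closed ball of radius $M$ in $\mathcal B$.

In both cases $\mathcal Q_M$ is translation invariant and weak-$*$ compact, and Lemma 3.2 applies.

Put $[\rho]=\int_0^\infty\|we^{is\Delta}\rho\|\,ds\in[0,\infty]$. Let $\mathcal A_M$ be the set of contractions $A$ on $\mathcal H$ such that
$$|(\rho,(A-1)\psi)|\le M[\rho]\,\|\psi\|\qquad\text{for all }\rho,\psi. \tag{4.1}$$
This set is convex and compact in the weak operator topology. By Duhamel's formula it contains $e^{-i\tau\Delta}U_Q(s+\tau,s)$ whenever $\tau\ge0$ and $|||Q|||\le M$.

Given $Q\in\mathcal Q_M$ and a signal $\ell$, let $U_\ell$ be the propagator for the potential $Q+\ell(t)\beta$. For $y\in X_0$ define
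$$z(\ell)=\int_0^1U_\ell(1,t)\,\ell(t)\,wb\,y(t)\,dt .$$
If $y=w\phi$ for a solution $\phi$, then $-iz(\ell)$ is the change in $\phi(1)$ caused by adding $\ell$.

**Proposition 4.1.** *Let $A\in\mathcal A_M$. If $Az(\ell)=0$ for all bounded $\ell$, then $1_\Omega y=0$.*

*Proof.* For $0\le t<1$ define the closed subspace
$$\mathcal N(t)=\{\psi:\ AU_\ell(1,t)\psi=0\text{ for all bounded }\ell\}.$$
Concatenating signals shows that $U_\ell(t',t)\mathcal N(t)\subset\mathcal N(t')$ for $t\le t'<1$.

*Step 1: $wb\,y(t)\in\mathcal N(t)$ for almost every $t$.* Let $t$ be a Lebesgue point of $y$, and put $\ell_\tau=\ell1_{(t+\tau,1)}$. Then
$$\tau^{-1}\big(z(\ell_\tau+1_{[t,t+\tau]})-z(\ell_\tau)\big)\longrightarrow U_\ell(1,t)\,wb\,y(t)\qquad(\tau\downarrow0).$$
The operator $A$ annihilates the left side, and hence the limit.

It now suffices to prove that $\beta\mathcal N(t)=\{0\}$.

*Step 2: $\beta$ is a compact self-adjoint operator on $\mathcal N(t)$.* Use the signal $\ell_\tau+\lambda\tau^{-1}1_{[t,t+\tau]}$. Its propagator over $[t,t+\tau]$ converges strongly to $e^{-i\lambda\beta}$, as one sees term by term in the Dyson series. So $\mathcal N(t)$ is invariant under $e^{-i\lambda\beta}$ for all real $\lambda$. It is therefore invariant under $\beta$ and its spectral projections.

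For $\psi\in\mathcal N(t)$, put $\psi_1=U_0(1,t)\psi$. Since $A\psi_1=0$, (4.1) gives
$$|(e^{i(1-t)\Delta}\rho,\psi_1)|\le M\|\psi\|\int_{1-t}^\infty\|we^{is\Delta}\rho\|\,ds .$$
By Duhamel's formula, this inner product differs from $(\rho,\psi)$ by at most the corresponding integral over $(0,1-t)$. Therefore
$$|(\rho,\psi)|\le M[\rho]\,\|\psi\|\qquad(\psi\in\mathcal N(t)). \tag{4.2}$$
If $\rho_n\rightharpoonup0$, then $[w\rho_n]=\int_0^\infty\|k(s)\rho_n\|\,ds\to0$ by dominated convergence. By (4.2), the projection of $w\rho_n$ onto $\mathcal N(t)$ tends to zero in norm. Thus $w$, and hence $\beta$, is compact on $\mathcal N(t)$.

Suppose that $\beta\mathcal N(t)\ne\{0\}$. Then $\mathcal N(t)$ contains an eigenvector of $\beta$ with eigenvalue $c\ne0$. It is supported in the bounded set $S=\{\beta=c\}$. In Case B this set is null, which is a contradiction.

In Case A we may take $\ell=-g$. Hence
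$$e^{-isH_0}\mathcal N(t')\subset\mathcal N(t'+s)\qquad(s\ge0,\ t'+s<1),$$
and we continue as follows.

*Step 3: if $\psi\in\mathcal N(t')$ is supported in $S$ and $0<T<1-t'$, then $\|\psi\|_{H^1}\le C_T\|\psi\|$.* Normalize $\psi$, and choose a real $\chi\in C_c^\infty$ equal to one on $S$. We have
$$\|\chi e^{is\Delta}w\|_{L^2\to H^1}\le C|s|^{-1}\langle s\rangle^{-1/2}. \tag{4.3}$$
Indeed, $2is\nabla e^{is\Delta}=e^{is\Delta}x-xe^{is\Delta}$. Since $xw\in L^{2d}\cap L^\infty$, the free dispersive estimate gives $\|\chi e^{is\Delta}xw\|\le C\langle s\rangle^{-1/2}$. The other terms are controlled by $\|k(s)\|$.

Interpolating (4.3) with the $L^2$ bound $C\langle s\rangle^{-3/2}$ and taking adjoints gives $[\chi\rho]\le C\|\rho\|_{H^{-1/2}}$. By (4.2), $\|\psi\|_{H^{1/2}}\le C$. Hence $\phi(s)=e^{-isH_0}\psi$ satisfies $\|\phi(s)-\psi\|\le Cs^{1/4}$ for $0\le s\le1$. Now write
$$\psi=\chi e^{-iT\Delta}\phi(T)+i\chi\int_0^Te^{-is\Delta}V\psi\,ds+i\int_0^T\chi e^{-is\Delta}V(\phi(s)-\psi)\,ds .$$
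Since $\phi(T)\in\mathcal N(t'+T)$, (4.2) and (4.3) bound the $H^1$ norm of the first term by $C\int_T^\infty s^{-1}\langle s\rangle^{-1/2}ds$. The second term is bounded in $H^2$, because its Fourier multiplier is $O(\langle\xi\rangle^{-2})$. By (4.3), the third has $H^1$ norm at most $C\int_0^Ts^{-3/4}ds$.

*Step 4: the eigenvector cannot exist.* Let $\psi$ be the eigenvector from Step 2, and set
$$T=(1-t)/3,\qquad\phi(s)=e^{-isH_0}\psi,\qquad\phi_S(s)=1_S\phi(s).$$
By Step 3, $\psi\in H^1$, so $\phi$ is continuous in $H^1$. By Step 2, $\phi_S(s)\in\mathcal N(t+s)$ for $0\le s\le T$. By Step 3, $\phi_S$ is bounded in $H^1$ on this interval, and hence weakly continuous there.

Let $\mathfrak h$ be the sesquilinear form of $H_0$. Then
$$\|\phi_S(s')\|^2-\|\phi_S(s)\|^2=\int_s^{s'}\operatorname{Im}\mathfrak h\big(\phi_S(s')+\phi_S(s),\phi(\tau)\big)\,d\tau .$$
Thus $\frac{d}{ds}\|\phi_S\|^2=2\operatorname{Im}\mathfrak h(\phi_S,\phi)$.

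The gradient of an $H^1$ function vanishes almost everywhere on its zero set. Applied to $\phi_S$ and $\phi-\phi_S$, this gives $\nabla\phi_S=1_S\nabla\phi$. So $\mathfrak h(\phi_S,\phi)$ is real, and $\|\phi_S\|$ is constant. Both $\phi(0)$ and $\phi(T)$ are therefore supported in $S$. By (A2), $\psi=0$, a contradiction. ∎

## 5. Estimates on the mean dwell time

Choose real $\eta_j\in C_c^\infty(0,1)$ with dense span in $L^2(0,1)$ and $\|\eta_j\|_{C^j}\le2^{-j}$, $j\ge1$. Let $h_0,h_1,\dots$ be independent copies of $\sum_j\xi_j\eta_j$, where the $\xi_j$ are independent and uniform on $[-1,1]$. Their possible values form a compact set $\mathcal P\subset C[0,1]$.

Define $h(n+t)=h_n(t)$ for $0\le t\le1$. The signal $h$ is smooth, satisfies $|h|\le1$, and vanishes to infinite order at the integers.

Fix $M_0$ and a compact set $\mathcal E'\subset\mathbb R\setminus\{0\}$. Consider
$$Q=Q_0+\kappa h(t)\beta,\qquad Q_0\in\mathcal Q_{M_0},\quad\kappa\in\mathcal E'. \tag{5.1}$$
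All these potentials lie in a single class $\mathcal Q_M$.

**Proposition 5.1.** *There is $C_*$, independent of $Q_0$ and $\kappa$, such that for every unit vector $\phi_0$,*
$$\mathbb E\int_0^\infty\|wU_Q(t,0)\phi_0\|^2\,dt\le C_* .$$

We first make Proposition 4.1 uniform. For $p=(A,Q,\kappa,\bar h)\in\mathcal A_M\times\mathcal Q_M\times\mathcal E'\times\mathcal P$, define a seminorm on $X_0$ by
$$N_p(y)^2=\mathbb E'\,\|Az(\kappa(h'-\bar h))\|^2 .$$
Here $z$ is formed from $Q$ and $y$, and $\mathbb E'$ averages over a copy $h'$ of $h_0$. We have $N_p(y)\le C\|y\|$ uniformly in $p$.

**Lemma 5.2.** *For each compact $\mathcal C\subset X_0$ and $\gamma>0$ there is $C_\gamma$ such that*
$$\|1_\Omega y\|\le C_\gamma N_p(y)+\gamma\qquad\text{for all }y\in\mathcal C\text{ and all }p.$$

*Proof.* Otherwise there are $y_j\to y$ with $\|1_\Omega y\|\ge\gamma$ and $N_{p_j}(y_j)\to0$. After passing to a subsequence, $A_j\to A$ weakly, $Q_j\to Q$ weak-$*$, $\kappa_j\to\kappa\neq0$, and $\bar h_j\to\bar h$ uniformly.

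Weak-$*$ convergence of potentials bounded in $\mathcal B$ implies strong convergence of the propagators. To see this, note that the weighted solutions satisfy Volterra equations $u_j=f-Kq_ju_j$ on a bounded interval. Since $K$ is compact there, they converge in norm to the unique solution of the limiting equation. Duhamel's formula then gives weak convergence of the propagators, and unitarity makes it strong.

Thus $z_j(\kappa_j(h'-\bar h_j))\to z(\kappa(h'-\bar h))$ in norm for each $h'$. Weak lower semicontinuity and Fatou's lemma give $N_p(y)=0$. By continuity,
$$Az(\kappa(h'-\bar h))=0\qquad\text{for all }h'\in\mathcal P.$$
For $h'=\sum_{j\le n}\xi_j\eta_j$, the left side is entire in $\xi$ by the Dyson series. It therefore vanishes on the span of the $\eta_j$. Since $z$ is continuous on $L^2(0,1)$, we get $Az(\ell)=0$ for every bounded $\ell$. Proposition 4.1 gives $1_\Omega y=0$, a contradiction. ∎

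*Proof of Proposition 5.1.* Fix an integer $T\geq1$, and use (3.1) on $[0,T]$. For a function on $\mathbb R$, a subscript $n$ denotes its restriction to $[n,n+1]$, translated to $[0,1]$.

The conditional expectations $\Phi_n=\mathbb E[\phi(T)\mid h_0,\dots,h_{n-1}]$ form a martingale. Hence $\sum_{n<T}\mathbb E\|\Phi_{n+1}-\Phi_n\|^2\le1$. Put
$$A_n=e^{-i(T-n-1)\Delta}\,\mathbb E\,U_Q(T,n+1)\in\mathcal A_M,\qquad p_n=(A_n,Q(n+\cdot),\kappa,h_n).$$
A variance is half the mean square difference of two independent copies. Replacing $h_n$ by $h'$ changes $\phi(n+1)$ by $-iz(\kappa(h'-h_n))$, with $y=u_n$. Therefore
$$\sum_{n<T}\mathbb E\,N_{p_n}(u_n)^2=2\sum_{n<T}\mathbb E\|\Phi_{n+1}-\Phi_n\|^2\le2. \tag{5.2}$$

We can write $(KF)_n=\sum_{m\ge0}K_mF_{n-m}$, where $K_m$ is compact on $X_0$ and $\|K_m\|\le C\langle m\rangle^{-r}$. Set
$$a_n^2=\sum_{m\ge0}\langle m\rangle^{-r}\|F_{n-m}\|^2 .$$
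The map $(y_m)\mapsto\sum K_my_m$ is compact for the norm $(\sum\langle m\rangle^{-r}\|y_m\|^2)^{1/2}$, as a norm limit of finite sums. So $(KF)_n\in a_n\mathcal C$ for a fixed compact set $\mathcal C$. Also $\sum a_n^2\le C\|u\|^2$.

Apply Lemma 5.2 to $(KF)_n=f_n-u_n$, square, and sum over $0\le n<T$. This gives
$$\|1_\Omega u\|^2\le C'_\gamma\Big(1+\sum_{n<T}N_{p_n}(u_n)^2\Big)+C\gamma^2\|u\|^2 .$$
For small $\gamma$, Lemma 3.2 absorbs the last term. Take expectations, use (5.2), and let $T\to\infty$. ∎

## 6. Uniform estimates and local decay

Proposition 5.1 concerns one state at a time. We now bound the supremum over all states.

**Lemma 6.1.** *Let $B_1,\dots,B_J$ be an adapted sequence of random nonnegative operators with $\|B_j\|\le R$, $\operatorname{tr}B_j\le\tau$ and $\mathbb E[B_j\mid\mathcal F_{j-1}]\le C_*$. For $\lambda\ge1$,*
$$\mathbb P\Big(\Big\|\sum_jB_j\Big\|\ge2C_*J+\lambda R\Big)\le4J\tau R^{-1}e^{-\lambda}.$$

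*Proof.* Let $\Sigma_j=R^{-1}\sum_{i\le j}B_i$ and $\Theta_j=\operatorname{tr}(e^{\Sigma_j}-1)$. By (A3) and $e^{B_j/R}\le1+2B_j/R$,
$$\Theta_j\le\Theta_{j-1}+\frac2R\operatorname{tr}\big((e^{\Sigma_{j-1}}-1)B_j\big)+\frac{2\tau}R .$$
Hence $\mathbb E\Theta_j\le(1+2C_*/R)\,\mathbb E\Theta_{j-1}+2\tau/R$, and $\mathbb E\Theta_J\le2J\tau R^{-1}e^{2C_*J/R}$. On the event in question, $\Theta_J\ge\frac12e^{2C_*J/R+\lambda}$. Markov's inequality completes the proof. ∎

**Proposition 6.2.** *Let $Q$ be as in (5.1), and let $L=J^3$ with $J\in\mathbb N$. With probability at least $1-CL\exp(-L^{1/30})$,*
$$\sup_{\|\phi\|=1}\int_0^L\|wU_Q(t,0)\phi\|^2\,dt\le CL^{2/5}. \tag{6.1}$$
*The constants are independent of $Q_0$, $\kappa$ and $L$.*

*Proof.* Choose an orthogonal projection $\Pi$ of finite rank $N_0$ with $\int\|(1-\Pi)k(t)\|\,dt\le1/(2M)$. By (3.1), $\|u\|\le2\|\Pi u\|+C$. For an interval $I=[n,n']$ with integer endpoints, put
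$$G_I=\int_IU_Q(t,n)^*\,w\Pi w\,U_Q(t,n)\,dt .$$
It suffices to bound $\|G_{[0,L]}\|$. We have $\|G_I\|\le|I|$ and $\operatorname{tr}G_I\le N_0|I|$. By Proposition 5.1, $\mathbb EG_I\le C_*$.

If $I$ is divided into consecutive intervals $I_j$ starting at integers $n_j$, then
$$G_I=\sum_jU_Q(n_j,n)^*\,G_{I_j}\,U_Q(n_j,n).$$
Each $G_{I_j}$ is independent of the signal before $n_j$, so Lemma 6.1 applies to this sum. Take $\lambda=J^{1/10}$.

First divide an interval of length $J^2$ into $J$ equal pieces, and take $R=J$. Except with probability $4N_0Je^{-\lambda}$, we obtain
$$\|G_I\|\le R_2:=(2C_*+\lambda)J .$$
Next divide $[0,L]$ into $J$ intervals of length $J^2$. Replace $G_{I_j}$ by zero whenever its norm exceeds $R_2$, and apply the lemma with $R=R_2$. Except with total probability $8N_0J^2e^{-\lambda}$, no replacement occurs and
$$\|G_{[0,L]}\|\le2C_*J+\lambda R_2\le CJ^{6/5}.\qquad∎$$

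**Families of backgrounds.** Suppose that $(Q_0,\kappa)$ depends in a Lipschitz way on a parameter in a bounded subset of $\mathbb R^m$. Take a net of mesh $L^{-2}$, with $O(L^{2m})$ points. For large $L$, a union bound shows that (6.1) holds at all net points with probability close to one. The estimate used for (3.3) extends it to the whole family, with a larger constant. Thus *one realization of $h$ on $[0,L]$ satisfies (6.1) for the entire family.*

### 6.1 Proof of Theorem 2.1

Openness follows from Proposition 3.1 and the compactness of $\mathcal E$. For density, fix $g_0\in\mathcal S$ and $\delta>0$. We use Case A, with $Q_0=V+\varepsilon g_0\beta$ and $\kappa=\varepsilon\delta$.

If $\mathcal S=AP(\mathbb R)$, we may assume that $g_0$ is a trigonometric polynomial. Let the family consist of all $\varepsilon\in\mathcal E$ and all choices of the phases of its finitely many terms. It contains every time translate of $Q_0$. Choose a realization that works for this family, and extend it with period $L$. Then $g_0+\delta h$ is almost periodic, and (6.1) holds on each block $[nL,(n+1)L]$.

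If $\mathcal S=L^\infty(\mathbb R)$, use $\varepsilon$ as the only parameter and choose a realization separately on each block. The required size of $L$ is the same for all blocks.

In either case, every interval of length $L$ lies in two consecutive blocks. By unitarity, $Q=V+\varepsilon(g_0+\delta h)\beta$ satisfies $D_Q(L)\le CL^{2/5}$ for all $\varepsilon\in\mathcal E$. Since $2/5<1/2$, Proposition 3.1 applies when $L$ is large. As $\|\delta h\|_\infty\le\delta$, this proves density.

The last assertion follows from Baire's theorem, with $\mathcal E=\{1/n\le|\varepsilon|\le n\}$, $n\in\mathbb N$. ∎

### 6.2 Proof of Theorem 2.2

Openness is part of Proposition 3.1. For density, repeat the preceding argument in Case B, with $\kappa=\delta$ and $Q_0$ the given potential. In the almost periodic case, first approximate $Q_0$ by a $\mathcal V$-valued trigonometric polynomial. ∎

## 7. An explicit perturbation: proof of Theorem 2.3

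After rescaling $\beta$ and $W_0$, we may assume $0<|\varepsilon|\le1$. We shall prove that $u$ in (3.1) satisfies $\|u\|\le C|\varepsilon|^{-1}$, uniformly in the interval and the solution. This is the dwell time bound, and Proposition 3.1 then gives (2.1).

*Step 1: high time frequencies.* Put
$$\omega(\Lambda)=\sup_{|E|\ge\Lambda}\|\hat k(E)\|,\qquad Y(\Lambda)=\|1_{|E|\ge\Lambda}\hat u\| .$$
Recall that $\omega(\Lambda)\to0$. The terms of $W_0+W_*$ with frequency above $\Lambda/2$ have total norm $O(\Lambda^{-\alpha})$. For large $\Lambda$, (3.1) therefore gives
$$Y(\Lambda)\le C+C|\varepsilon|\omega(\Lambda)\big(Y(\Lambda/2)+\Lambda^{-\alpha}\|u\|\big).$$
Here the static term, at most $\omega(\Lambda)\|v\|_\infty Y(\Lambda)$, has been absorbed on the left.

Eventually $C\omega(\Lambda)\le2^{-\alpha-1}$. Induction over dyadic ranges then gives $Y(\Lambda)\le C+C\Lambda^{-\alpha}\|u\|$. Substituting this back,
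$$Y(\Lambda)\le C+C|\varepsilon|\,\omega(\Lambda)\Lambda^{-\alpha}\|u\|. \tag{7.1}$$

*Step 2: radiation.* Let $\mathcal F$ be the unitary spatial Fourier transform. Let $\mathcal T_E\psi$ be the restriction of $\mathcal F(w\psi)$ to the sphere $|\xi|^2=E$, normed in $L^2$ of surface measure. By (A4), $\|\mathcal T_E\|\le C$.

Duhamel's formula and unitarity give $\|\int e^{-it\Delta}wF(t)\,dt\|\le2$. In polar coordinates this reads
$$\pi\int_0^\infty E^{-1/2}\|\mathcal T_E\hat F(E)\|^2\,dE\le4. \tag{7.2}$$
Write $\mu=4^j$ and $c_j(x)=\cos(2^j\vartheta_j\cdot x)$. For large $j$, every other frequency of $Q$ is at distance at least $3\mu/4$ from $\mu$. So, for $\Lambda\le\mu/4$,
$$\hat F(\mu+E)=\tfrac12\varepsilon\mu^{-\alpha}c_jb\,\hat u(E)+e(E),\qquad\|e\|_{L^2(-\Lambda,\Lambda)}\le CY(\mu/2).$$
Together with (7.1) and (7.2), this gives
$$\Big(\int_{|E|\le\Lambda}\|\mathcal T_{4^j+E}(c_jb\,\hat u(E))\|^2dE\Big)^{1/2}\le C_j|\varepsilon|^{-1}+C\omega(4^j/2)\|u\|. \tag{7.3}$$

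*Step 3: the radiation detects $1_\Omega u$.* Let $Z_\vartheta(\psi)$ be the $L^2$ norm of $\mathcal F(w\psi)$ on the hyperplane $\vartheta^\perp$. As $j\to\infty$,
$$\|\mathcal T_{4^j+E}(c_j\psi)\|-2^{-1/2}Z_{\vartheta_j}(\psi)\to0, \tag{7.4}$$
uniformly for $|E|\le\Lambda$ and $\psi$ in compact subsets of $\mathcal H$.

Indeed, if $\mathcal F(w\psi)\in C_c^\infty$, multiplication by $c_j$ produces two disjoint translates centered at $\pm2^j\vartheta_j$. Near these points the sphere approaches the tangent hyperplanes. Such $\psi$ are dense, and (A4) gives the general case. The same approximation shows that $Z_\vartheta(\psi)$ is jointly continuous.

As $\vartheta$ runs over the circle containing the $\vartheta_j$, the hyperplanes $\vartheta^\perp$ cover $\mathbb R^d$. Also $\mathcal F(wb\psi)$ is continuous, since $wb\psi\in L^1$. Hence $\max_\vartheta Z_\vartheta(b\psi)>0$ whenever $1_\Omega\psi\ne0$.

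Let $\mathcal C'$ be the closure of $\{\hat k(E)\psi:E\in\mathbb R,\ \|\psi\|\le1\}$, which is compact. Fix $\gamma>0$. On the subset of $\mathcal C'$ where $\|1_\Omega\psi\|\ge\gamma$, the maximum above has a positive lower bound.

Any $N$ consecutive $\vartheta_j$ are a rotation of the first $N$, and these become dense in the circle as $N\to\infty$. By uniform continuity and (7.4), there are $N$ and $C_\gamma$, independent of $\Lambda$, such that
$$\|1_\Omega\psi\|\le\gamma+C_\gamma\sum_{j=n+1}^{n+N}\|\mathcal T_{4^j+E}(c_jb\psi)\|$$
for all $\psi\in\mathcal C'$, all $|E|\le\Lambda$, and all $n\ge n_0(\gamma,\Lambda)$.

Apply this to $\hat f(E)-\hat u(E)\in\|\hat F(E)\|\,\mathcal C'$, and take the $L^2$ norm over $|E|\le\Lambda$. Using (7.3) there and (7.1) for $|E|>\Lambda$, we obtain
$$\|1_\Omega u\|\le\big(C\gamma+C\omega(\Lambda)+C'_\gamma\,\omega(4^n)\big)\|u\|+C_{\gamma,n}|\varepsilon|^{-1}.$$
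Choose $\gamma$ small, then $\Lambda$ large, then $n$ large. These choices do not depend on $\varepsilon$. Lemma 3.2 absorbs the first term and gives $\|u\|\le C|\varepsilon|^{-1}$. ∎

## 8. Appendix: Auxiliary results

**(A1)** Let $V$ be real and bounded, and let $E\in\mathbb R$. An $H^2_{\rm loc}(\mathbb R^d)$ solution of $(-\Delta+V-E)\phi=0$ that vanishes on a set of positive measure is zero. It has a zero of infinite order by [FG], so strong unique continuation [JK] applies.

**(A2)** Let $V$ be real and bounded, and let $T>0$. If $\psi\in\mathcal H$ and $e^{-iT(-\Delta+V)}\psi$ both have compact support, then $\psi=0$. After rescaling, this is a special case of [EKPV, Theorem 1].

**(A3)** For self-adjoint trace class $B,B'$, one has $\operatorname{tr}(e^{B+B'}-1)\le\operatorname{tr}(e^Be^{B'}-1)$. This follows from the Golden–Thompson inequality for matrices by finite rank approximation.

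**(A4)** On every sphere and hyperplane, $\mathcal F(w\psi)$ has $L^2$ norm at most $C\|\psi\|$, with a uniform constant. To see this, cover the surface by at most $2d$ coordinate graphs of bounded slope. Then use the one-dimensional Sobolev inequality in the transverse variable.
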